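\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}

\title{A short proof that powers of Hamilton cycles\\ of high discrepancy are unavoidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Brada\v{c} proved that, for $r\ge2$ and $\eta>0$, every $2$-edge-colored graph with sufficiently many vertices $n$ and minimum degree at least $(\max\{3/4,\,r/(r+1)\}+\eta)n$ contains the $r^{th}$ power of a Hamilton cycle whose discrepancy is linear in $n$. We give a short, self-contained proof which needs neither the regularity lemma, nor the blow-up lemma, nor the Hajnal--Szemer\'edi theorem. We show that either there are many places where transposing two consecutive vertices changes the discrepancy, or, apart from a few vertices, all edges of one color meet an independent set. The resulting bound on the discrepancy is linear in $\eta$, which is best possible.
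\end{abstract}

\section{Introduction}

Discrepancy theory asks how evenly a ground set can be split in two with respect to all members of a given family of subsets. In the version for graphs, studied for spanning trees by Erd\H{o}s, F\"uredi, Loebl and S\'os \cite{EFLS}, one splits the edges of a host graph, and the family consists of the copies of some subgraph.

\begin{defn}
For a graph $G$ with a coloring $f\colon E(G)\to\{-1,1\}$, the \emph{discrepancy} of a subgraph $H$ is $f(H)=\sum_{e\in E(H)}f(e)$.
\end{defn}

Balogh, Csaba, Jing and Pluh\'ar \cite{BCJP} showed that minimum degree $(3/4+\eta)n$ forces a Hamilton cycle $H$ with $|f(H)|$ linear in $n$. Balogh, Csaba, Pluh\'ar and Treglown \cite{BCPT} found the corresponding threshold for perfect clique tilings and asked about the $r^{th}$ power of a Hamilton cycle, in which all pairs at distance at most $r$ along the cycle are joined. Without colors, minimum degree $rn/(r+1)$ suffices for large $n$. This is the P\'osa--Seymour conjecture, proved by Koml\'os, S\'ark\"ozy and Szemer\'edi first approximately \cite{KSSapprox} and then exactly \cite{KSS}.

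Brada\v{c} \cite{Bradac} answered the question: the threshold is asymptotically $rn/(r+1)$ for $r\ge3$, and $3n/4$ for $r=2$. We reprove both results at once, with an explicit constant.

\begin{theorem}\label{main}
For every integer $r\ge2$ and every $\eta>0$ there is an $n_0$ with the following property. If $G$ is a graph on $n\ge n_0$ vertices with
\[
\delta(G)\ge\Big(\max\Big\{\frac34,\ 1-\frac1{r+1}\Big\}+\eta\Big)n,
\]
then for every $f\colon E(G)\to\{-1,1\}$ some $r^{th}$ power of a Hamilton cycle $H\subseteq G$ has
\[
|f(H)|\ge\frac{\eta}{5(r+1)^2}\,n.
\]
\end{theorem}

The proof in \cite{Bradac}, the only earlier one we know of, carries colors through the regularity and blow-up argument of \cite{KSSapprox}. It then classifies the cliques of a Hajnal--Szemer\'edi tiling of the reduced graph and compares cycle templates for several pairs of clique types. For $r=2$ it uses the main theorem of \cite{BCPT}. Its constant depends on the number of clusters in the regular partition.

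We work in $G$ itself, and our embedding step ignores the colors. Two short claims about copies of $K_4$ (Claims~\ref{local} and~\ref{global}) replace the templates and the case analysis. The only tools are two classical lemmas on complete multipartite subgraphs, and we include their elementary proofs as well.

Several ingredients come from earlier work. Freschi, Hyde, Lada and Treglown \cite{FHLT} treated Hamilton cycles by many disjoint local switches and asked whether such a method could handle powers. The expression $f(va)+f(vb)-f(ab)$ used below appears in their proof. The alternative between many switchers and a structured coloring has been used for hypergraphs by H\`an et al.\ \cite{HLM} and by Sun \cite{Sun}. Sun also joins the switchers into one path, derives vertex weights from their absence, and uses Lemma~\ref{box} to realize short connections. The identity defining our balanced copies of $K_4$ is obtained in \cite{Bradac} for the reduced graph, also by a transposition; see \cite{BCPT} too. Our embedding follows the plan of \cite{KSSapprox}, with complete multipartite graphs in place of regular pairs as in \cite{LSS,WW}. Connecting lemmas like Lemma~\ref{connect} can be found in \cite{KSSapprox,DRRS,WW}.

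Section~2 contains notation and tools, Section~3 recalls the extremal examples, and Section~4 outlines the argument. The embedding is carried out in Section~5 and the theorem is proved in Section~6.

\section{Preliminaries}

Throughout, $r\ge2$ and $k=r+1$, and $n$ is sufficiently large in terms of all the constants. We count a vertex as one of its own non-neighbors. Thus, for a graph $G$ on $n$ vertices, $\delta(G)\ge(1-1/k+\eta)n$ means that
\begin{equation}\label{deg}
\text{every vertex of $G$ has at most $(1/k-\eta)n$ non-neighbors.}
\end{equation}
Any $k$ vertices then have at least $k\eta n\ge3\eta n$ common neighbors, which gives the following.

\begin{fact}\label{greedy}
Let $G$ satisfy \eqref{deg} and let $X$ be a set of at most $\eta n$ vertices. Suppose that we choose a bounded number of distinct vertices outside $X$ one at a time, each required to be adjacent to at most $k$ vertices that are already specified. Then there are at least $\eta n$ options at every step.
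\end{fact}

An \emph{$r$-path} is a sequence of distinct vertices in which any two terms at most $r$ places apart are adjacent. A \emph{Hamilton $r$-cycle} is a cyclic ordering of $V(G)$ with the same property. We identify it with the corresponding $r^{th}$ power of a Hamilton cycle, which is $2r$-regular and has $rn$ edges. A \emph{segment} is a run of consecutive terms. A vertex is \emph{complete} to a set if it is adjacent to all its elements.

\begin{defn}
A \emph{$t$-tile} is a copy of the complete $k$-partite graph with classes of size $t$. A \emph{$t$-tiling} is a family of vertex-disjoint $t$-tiles. In each tile we fix an order of the classes and a partition into $t$ \emph{rows}, where a row consists of one vertex from each class, listed in that order.
\end{defn}

Distinct rows of one tile, concatenated in any order, form an $r$-path. The next two lemmas are proved in the appendix.

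\begin{lemma}[Erd\H{o}s \cite{Erdos}]\label{box}
Let $s,t\in\mathbb N$ and $c>0$, and let $V$ be a set of sufficiently large size $n$. Every $\mathcal S\subseteq V^s$ with $|\mathcal S|\ge cn^s$ contains a product $Z_1\times\dots\times Z_s$ of pairwise disjoint sets of size $t$.
\end{lemma}

\begin{lemma}[Alon and Yuster \cite{AY}]\label{tiling}
Let $t\in\mathbb N$ and $\eps,\eta>0$. For sufficiently large $n$, every graph on $n$ vertices satisfying \eqref{deg} has a $t$-tiling which misses at most $\eps n$ vertices.
\end{lemma}

\section{Lower bound examples}

The following construction, based on one in \cite{BCJP}, explains the constant $3/4$. Delete from $K_n$ the edges inside a set $I$ of size $(1/4-\eta)n$, leaving minimum degree $(3/4+\eta)n$. Give color $-1$ exactly to the edges meeting $I$. Every Hamilton $r$-cycle has $2r|I|$ such edges, so its discrepancy is $4r\eta n$. Hence, for $r\in\{2,3\}$, neither the constant $3/4$ nor the linear dependence on $\eta$ in Theorem~\ref{main} can be improved. For larger $r$, the examples in \cite[Section~3]{Bradac} satisfy \eqref{deg} and have $|f(H)|=O_r(\eta n)$ for every Hamilton $r$-cycle $H$.

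\section{Outline of the proof of Theorem \ref{main}}

We first show that every $r$-path which is not too long extends to a Hamilton $r$-cycle. To do so we tile the rest of the graph, connect the tiles, and insert each leftover vertex between two rows.

A switcher is a short $r$-path whose two middle vertices can be transposed, changing the discrepancy. If there are linearly many disjoint switchers, we put them all on one Hamilton $r$-cycle and set them all in favor of the same color. Otherwise we delete a small set of vertices so that no switcher remains. In every remaining $K_4$ the three perfect matchings then have the same discrepancy. This forces $f$ to be a sum of vertex weights, and so, as in Section~3, all edges of one color meet an independent set. By the degree condition this set is too small to balance any Hamilton $r$-cycle.

\section{Using tilings of $G$}

\begin{lemma}\label{connect}
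Let $G$ satisfy \eqref{deg} and let $X$ be a set of at most $\eta n$ vertices. Let $A$ and $B$ be disjoint $r$-paths in $G[X]$, each with at least $r$ vertices. Then there is a sequence $C$ of $k^2-1$ vertices outside $X$ such that $ACB$ is an $r$-path.
\end{lemma}

We call $C$ a \emph{connection} from $A$ to $B$.

\begin{proof}
We first allow repetitions in $C$, and take $C=W_0W_1\dots W_r$, where
\[
W_i=(y_1,\dots,y_i,z_{i,i+1},\dots,z_{i,k})\quad\text{for }0\le i<r,
\qquad W_r=(y_1,\dots,y_r).
\]
This sequence has $rk+r=k^2-1$ terms. Use Fact~\ref{greedy} to assign distinct vertices outside $X$ to the variables as follows. Choose $y_r,\dots,y_1$, in this order, so that $W_rB$ is an $r$-path. Then choose the $z_{i,j}$ from left to right, making $z_{i,j}$ adjacent to $y_{i+1}$ and to the $r$ terms preceding it in $ACB$.

Any two terms of $ACB$ at most $r$ places apart are now adjacent. We only need to check this when the later term is an occurrence of $y_j$, say in $W_i$. If the earlier term is a $z$-variable, then it lies in $W_{i-1}$ and is therefore adjacent to all of $y_1,\dots,y_i$. Otherwise it is some $y_\ell$, and $\ell\ne j$ because successive occurrences of $y_j$ are $k$ places apart.

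If $s$ is the number of variables, we have found at least $(\eta n)^s$ valid assignments. Lemma~\ref{box} gives disjoint sets of size $r$, one for each variable, such that every choice from these sets is valid. Each variable occurs at most $r$ times, so we can replace its occurrences by distinct elements of its set. This removes the repetitions and preserves the required adjacencies.
\end{proof}

\begin{proposition}\label{extend}
If $G$ satisfies \eqref{deg}, then every $r$-path $P$ with at least $r$ and at most $\eta n/2$ vertices is a segment of a Hamilton $r$-cycle.
\end{proposition}

\begin{proof}
Put $\eps=\eta/10$ and $t=\lceil 2k^2/\eps\rceil$. The graph $G-V(P)$ satisfies \eqref{deg} with $\eta/2$ in place of $\eta$, so it has a $t$-tiling $Q_1,\dots,Q_q$ missing at most $\eps n$ of its vertices. Here $1\le q\le n/(kt)$, so $2k^3q\le\eps n$.

Mark two rows of each tile as its entrance and its exit. By Lemma~\ref{connect}, find disjoint connections from $P$ to the entrance of $Q_1$, from the exit of $Q_i$ to the entrance of $Q_{i+1}$ for each $i<q$, and from the exit of $Q_q$ to $P$. Each time, $X$ consists of the vertices of $P$, the marked rows and the previous connections, so $|X|\le\eta n/2+2kq+(q+1)k^2\le\eta n$.

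Call a row \emph{free} if it is unmarked and meets no connection. At most $2q+(q+1)(k^2-1)\le2k^2q$ rows are not free, and they contain at most $\eps n$ vertices. Thus the free rows cover all but at most $2\eps n$ vertices of $G-V(P)$. In particular there are at least $(1/k-\eta/2)n$ of them, and by \eqref{deg} every vertex is complete to at least $\eta n/2=5\eps n$ free rows.

Let $L$ be the set of vertices not in $P$, a connection, a marked row or a free row, so $|L|\le2\eps n$. To each $v\in L$ in turn assign two unassigned free rows $R_v,R_v'$ of the same tile, with $v$ complete to both. This is possible because $v$ is complete to at least $5\eps n-2|L|\ge\eps n>q$ unassigned free rows.

Now traverse each tile by listing its entrance, then the sequences $R_v\,v\,R_v'$ belonging to it, then its other free rows, and finally its exit. This is an $r$-path, since the $r$ terms on either side of an inserted vertex $v$ lie in $R_v\cup R_v'$. Together with $P$ and the connections, these paths form a Hamilton $r$-cycle.
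\end{proof}

\section{Proof of Theorem \ref{main}}

Let $G$ and $f$ be as in the theorem. In particular, $G$ satisfies \eqref{deg}.

\begin{defn}
A \emph{switcher} is an $r$-path $x_1\dots x_r\,a\,b\,y_1\dots y_r$ such that $x_1b$ and $y_ra$ are also edges of $G$ and
\[
f(x_1a)-f(x_1b)\ne f(y_ra)-f(y_rb).
\]
A copy of $K_4$ is \emph{balanced} if its three perfect matchings have the same discrepancy.
\end{defn}

Suppose a switcher is a segment of a Hamilton $r$-cycle. Transposing $a$ and $b$ replaces the edges $x_1a,y_rb$ by $x_1b,y_ra$ and keeps all other edges. It therefore gives another Hamilton $r$-cycle, whose discrepancy differs by a nonzero even number.

\begin{claim}\label{local}
If $|X|\le\eta n$ and $G-X$ contains no switcher, then every $K_4$ in $G-X$ is balanced.
\end{claim}

\begin{proof}
Suppose not. Name the vertices of an unbalanced $K_4$ as $a,b,x_1,x_2$, so that $f(x_1a)+f(x_2b)\ne f(x_1b)+f(x_2a)$. Writing $h(v)=f(va)-f(vb)$, we have $h(x_1)\ne h(x_2)$.

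By Fact~\ref{greedy}, extend this $K_4$ to a clique $\{x_1,\dots,x_r,a,b\}$ in $G-X$. Then choose $y_1,\dots,y_r$ outside $X$, each adjacent to $a$ and to the $r$ terms preceding it in
\[
x_1\,x_2\dots x_r\,a\,b\,y_1\dots y_r.
\]
This is an $r$-path. It remains one if we exchange $x_1$ and $x_2$, as both are more than $r$ places from $y_1$. One of $h(x_1),h(x_2)$ differs from $h(y_r)$, so one of the two paths is a switcher, a contradiction.
\end{proof}

\begin{claim}\label{global}
Let $F$ be a subgraph of $G$ in which every set of at most four vertices has a common neighbor and every $K_4$ is balanced. Then, possibly after replacing $f$ by $-f$, some independent set of $F$ meets all edges of $F$ of color $-1$.
\end{claim}

\begin{proof}
All neighborhoods are taken in $F$. For a vertex $v$ and an edge $ab$ inside $N(v)$, put
\[
w_v(ab)=f(va)+f(vb)-f(ab)\in\{\pm1,\pm3\}.
\]
Given two edges $ab,ac$ inside $N(v)$, take a common neighbor $d$ of $v,a,b,c$. The cliques $vabd$ and $vacd$ are balanced, so $w_v(ab)=w_v(ad)=w_v(ac)$. The common neighbor condition also shows that $F[N(v)]$ is connected and has an edge. Hence $w_v$ takes a single value, which we call $w(v)$.

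Every edge $uv$ lies in a triangle $uva$, and so
\[
w(u)+w(v)=w_u(va)+w_v(ua)=2f(uv).
\]
An element of $\{1,-3\}$ and an element of $\{-1,3\}$ never sum to $\pm2$. Since $F$ is connected, all weights lie in the same one of these two sets. Negating $f$ if necessary, assume it is $\{1,-3\}$. The last display now shows that the vertices of weight $-3$ form an independent set, and that every edge avoiding them has color $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $m=\lceil\eta n/(5k^2)\rceil$, so that $2k^2m\le\eta n/2$.

Suppose first that $G$ contains $m$ vertex-disjoint switchers. Each has $2k$ vertices, so Lemma~\ref{connect} joins them into one $r$-path with at most $(2k+k^2)m\le\eta n/2$ vertices. Extend it to a Hamilton $r$-cycle by Proposition~\ref{extend}. The $m$ transpositions can be made independently. Taking the order of larger discrepancy in every switcher, or the order of smaller discrepancy in every switcher, gives Hamilton $r$-cycles $H^+$ and $H^-$ with $f(H^+)-f(H^-)\ge2m$. One of them has discrepancy at least $m$ in absolute value, as required.

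Otherwise, let $X$ be the vertex set of a maximal family of disjoint switchers. Then $|X|\le2km\le\eta n/2$, and by Claim~\ref{local} every $K_4$ in $F=G-X$ is balanced. As $\delta(G)\ge(3/4+\eta)n$, any four vertices have at least $4\eta n-|X|>0$ common neighbors in $F$. By Claim~\ref{global} we may assume that there is an independent set $I$ of $G$ such that $I\cup X$ meets every edge of color $-1$. We have $|I|\le n-\delta(G)\le(1/4-\eta)n$.

Let $H$ be any Hamilton $r$-cycle; one exists by Proposition~\ref{extend} applied to an $r$-clique. At most $2r|I\cup X|$ of its $rn$ edges have color $-1$. Therefore
\[
f(H)\ge rn-4r\Big(\frac14-\frac\eta2\Big)n=2r\eta n,
\]
which is more than required.
\end{proof}

\appendix
\section{Appendix}

We prove the two classical lemmas of Section~2. The first proof is the standard one. The second is essentially that of Wang and Wei \cite[Section~3]{WW}, who adapt an argument of DeBiasio, Faizullah and Khan.

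\begin{proof}[Proof of Lemma \ref{box}]
We use induction on $s$, the case $s=1$ being clear. For $\mathbf x\in V^{s-1}$ let $d(\mathbf x)$ be the number of $v$ with $(\mathbf x,v)\in\mathcal S$. By convexity, $\sum_{\mathbf x}\binom{d(\mathbf x)}{t}\ge(c/2)^t\binom nt n^{s-1}$. So some set $Z_s$ of size $t$ satisfies $\{\mathbf x\}\times Z_s\subseteq\mathcal S$ for at least $(c/2)^tn^{s-1}$ tuples $\mathbf x$. Discard the $O(n^{s-2})$ of them that meet $Z_s$ and apply the induction hypothesis to the rest.
\end{proof}

\begin{proof}[Proof of Lemma \ref{tiling}]
Put $c=\min\{\eta/2,\eps/(4k)\}$. We show by induction on $j$ that, for every $t$, every sufficiently large graph satisfying \eqref{deg} has a $t$-tiling missing at most $\max\{\eps,1-jc\}n$ vertices. The case $j=0$ is trivial, and $j=\lceil1/c\rceil$ gives the lemma.

To pass from $j$ to $j+1$, fix a multiple $T\ge4t/\eta$ of $t$. Take a largest $T$-tiling and let $U$ be the set it misses. As a $T$-tile splits into $t$-tiles, we may assume $\eps n<|U|\le(1-jc)n$.

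Let $U_0$ consist of the vertices of $U$ with at least $|U|/k$ non-neighbors in $U$. If $|U_0|<|U|/(2k)$, we can build a $k$-clique in $U\setminus U_0$ with at least $|U|/(2k)$ options for each successive vertex. Lemma~\ref{box} then gives a $T$-tile in $U$, contradicting maximality. Hence $|U_0|\ge2cn$. There are $(n-|U|)/k$ rows, and by \eqref{deg} a vertex of $U_0$ has at most $(n-|U|)/k-\eta n$ non-neighbors in them. So it is complete to at least $\eta n$ rows.

A \emph{bundle} is a set of $kt$ rows of one tile; there are at most $2^Tn$ bundles. We repeatedly select a bundle together with $kt$ vertices of $U_0$ complete to all its rows, never reusing a row or a vertex. This is possible as long as fewer than $cn$ vertices of $U_0$, and hence fewer than $cn$ rows, have been used. Indeed, at least $cn$ vertices of $U_0$ are then unused, and each is complete to at least $\eta n/2$ unused rows. Grouping these rows into bundles wastes fewer than $kt$ per tile, so at most $tn/T\le\eta n/4$ in total. Each of these vertices is thus complete to at least $\eta n/(4kt)$ bundles of unused rows. By averaging, one such bundle works for at least $c\eta n/(4kt2^T)\ge kt$ of them.

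A selected bundle and its $kt$ vertices span a complete $(k+1)$-partite graph with classes of size $kt$. This splits into $k+1$ copies of a $t$-tile, each omitting a different class. The number of unused rows in each $T$-tile is divisible by $t$, so they too split into $t$-tiles. The resulting $t$-tiling misses at most $|U|-cn\le(1-(j+1)c)n$ vertices.
\end{proof}

\end{document}
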